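# Geman's condition from four Gaussian variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kratz and León proved that the number of crossings of a level, or of a sufficiently smooth curve, by a stationary Gaussian process has a finite second moment if and only if Geman's condition holds. We give a short, self-contained proof that treats levels and curves together. It does not use Rice's formula and never differentiates a sample path. Both implications come from one decomposition of four values of the process into independent variables. The proof also weakens the hypothesis on the curve.

## 1. Introduction

Let $X$ be a centered stationary Gaussian process with twice differentiable covariance $r$, where $r(0)=1$ and $r''(0)<0$. As usual, we take the version of $X$ with continuous paths. Recall that $-r''$ is itself a continuous covariance function, so that
$$g(u):=r''(u)-r''(0)$$
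is even and continuous, with $g(0)=0$ and $0\le g\le 2|r''(0)|$. *Geman's condition* is
$$\int_0^\delta \frac{g(u)}{u}\,du<\infty\qquad\text{for some (equivalently, every) }\delta>0. \tag{G}$$

**Theorem.** *Let $T>0$, let $\psi:[0,T]\to\mathbb R$ be Lipschitz, and let $N=\#\{t\in[0,T]:X_t=\psi(t)\}$.*

*(a) Suppose that (G) holds and that*
$$\iint_{0<s<t<T}\frac{(\psi'(t)-\psi'(s))^2}{t-s}\,ds\,dt<\infty. \tag{H}$$
*Then $\mathbb E N^2<\infty$.*

*(b) If $\mathbb E N^2<\infty$, then (G) holds.*

### Previous results

For $\psi=0$, Cramér and Leadbetter [2] proved that (G) is sufficient for $\mathbb EN^2<\infty$, and Geman [3] proved that it is necessary. Kratz and León [5] proved the equivalence for

1. every constant $\psi$;
2. every $\psi\in C^1$ whose derivative has a modulus of continuity $\gamma$ satisfying $\int_0^\delta\gamma(u)\,du/u<\infty$.

The theorem above contains both statements. Indeed, the integral in (H) is at most $T\int_0^T\gamma(u)^2\,du/u$, and $\gamma$ is bounded on $[0,T]$.

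The proof in [5] starts from Rice's formula for the second factorial moment, assuming that $(X_s,X'_s,X_t,X'_t)$ is nondegenerate. It expands the integrand in Hermite polynomials and uses three lemmas on the behavior near $0$ of $r$ and of the conditional law of the derivatives. The proofs of these lemmas, and the case of curves, are deferred to a companion paper.

The simplest earlier proof that we know is due to Azaïs and León [1, Section 2 and Appendix], and covers constant levels. It also starts from Rice's formula, and then needs:

- a bound on the ratio of the conditional mean of $X'_0$ to its conditional standard deviation. The sine–cosine process is set aside, and the cases of finite and infinite fourth spectral moment are treated separately, by a fourth-order expansion and by l'Hôpital's rule;
- a compactness argument for the absolute moment of a product of two Gaussian variables;
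- an integration by parts, to convert a condition on the conditional variance into (G).

### What is new

The proof below uses none of these ingredients, and it quotes no result about crossings. We count sign changes on a grid. The probability of sign changes in two given cells is controlled by a single Gaussian variable $R$, which is essentially the difference of the increments over the two cells. The upper bound comes from the area of a square, and the lower bound from the area of a triangle. Up to negligible terms, the variance of $R$ is an integral of $g$, so (G) appears with no conversion.

A single variable is enough because upcrossings and downcrossings alternate. For the upper bound, we therefore need only consider pairs of crossings in *opposite* directions.

The statement also improves at no extra cost. No nondegeneracy is assumed, and necessity holds for every Lipschitz curve. For sufficiency, $\int_0^\delta\gamma(u)^2\,du/u<\infty$ is enough. This allows $\gamma(u)\asymp1/\log(1/u)$, which [5] excludes.

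Two devices are borrowed. Step 1 is the classical discretization of crossings (see [2], [7] and the survey [4]), whose short proof we include. Passing to sums and differences, as in Step 2, is a familiar way to evaluate Rice's integral; see for example [6].

## 2. Proof

Rescale time so that $r''(0)=-1$. Then $g=1+r''$ and $0\le g\le2$.

If we cut $[0,T]$ into finitely many closed intervals, $N$ lies between the maximum and the sum of the corresponding counts, and (H) passes to each interval. By stationarity, we may therefore assume that $T\le1$ and that $-1\le r''\le-\frac12$ on $[0,T]$. On this interval $r$ is then decreasing, and
$$u^2/4\le 1-r(u)\le u^2/2\le 1/2. \tag{1}$$

Put $Y=X-\psi$. The letters $c$ and $C$ denote positive constants that depend only on $\sup|\psi|$ and the Lipschitz constant of $\psi$.

### Step 1. Zeros are counted by sign changes

Divide $[0,T]$ into $n$ *cells* of length $h=T/n$. Call a cell *crossed* if $Y$ has opposite signs at its endpoints, and let $N_n$ be the number of crossed cells. Clearly $N_n\le N$. We claim that, almost surely, $Y$ vanishes at no grid point and $N_n\to N$ in $[0,\infty]$.

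Write $Y_t=r(t)(X_0-W_t)$. This defines a continuous Gaussian process $W$ that is uncorrelated with $X_0$, hence independent of it. Consider the countably many closed intervals $K\subset[0,T]$ with endpoints in $T\mathbb Q$, including single points. Since $X_0$ has no atoms, almost surely it differs from all the numbers $\min_KW$ and $\max_KW$.

Thus $Y$ vanishes at no grid point, and $Y$ takes both signs on every such $K$ that contains a zero. Given $k$ zeros, enclose them in $k$ disjoint intervals $K$. By continuity, each of these intervals contains a crossed cell for all large $n$. So $\liminf N_n\ge k$, which proves the claim.

### Step 2. Four independent variables

Fix two cells $I=[a,a+h]$ and $J=[b-h,b]$ with $\ell:=b-a\ge2h$. We write $I<J$ for such a pair. Let
$$(y_1,y_2,y_3,y_4)=(Y_a,\,Y_{a+h},\,Y_{b-h},\,Y_b).$$
Regress the inner sum on the outer sum, and the inner difference on the outer difference:
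$$
\begin{aligned}
R&=y_2+y_3-\alpha\,(y_1+y_4), &\qquad \alpha&=\frac{r(h)+r(\ell-h)}{1+r(\ell)},\\
S&=y_2-y_3-\beta\,(y_1-y_4), &\qquad \beta&=\frac{r(h)-r(\ell-h)}{1-r(\ell)}.
\end{aligned}
$$
Reversing the order of the $y_i$ preserves their covariance matrix, so the two sums are uncorrelated with the two differences. Hence
$$R,\quad S,\quad y_1+y_4,\quad y_1-y_4\qquad\text{are independent.}$$
We allow $R$ or $S$ to be constant.

**The coefficients.** We have
$$0\le\beta\le1,\qquad 1\le\alpha\le1+h\ell\le2. \tag{2}$$
The bounds on $\beta$ hold because $r$ is decreasing. Those on $\alpha$ follow from
$$r(h)+r(\ell-h)-1-r(\ell)=-\int_0^h\!\!\int_0^{\ell-h}r''(u+v)\,dv\,du\in[0,h\ell].$$

**The outer values.** The independent Gaussian variables $y_1+y_4$ and $(y_1-y_4)/\ell$ have means bounded by $C$ in absolute value. By (1), their variances lie in $[\frac12,4]$. So the density $p$ of $(y_1,y_4)$ satisfies
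$$p\le \frac C\ell\ \text{ everywhere},\qquad p(u,v)\ge \frac c\ell\ \text{ if }|u|+|v|\le\ell. \tag{3}$$

**The size of $R$.** Let $Q=(y_2-y_1)-(y_4-y_3)$ be the difference of the increments of $Y$ over $I$ and $J$. Then $Q-R=(\alpha-1)(y_1+y_4)$ is independent of $R$, and $\mathbb E(Q-R)^2\le Ch^2\ell^2$ by (2). Therefore
$$\mathbb ER^2\le2\,\mathbb EQ^2+Ch^2\ell^2,\qquad \operatorname{Var}Q-Ch^2\ell^2\le\operatorname{Var}R\le\operatorname{Var}Q. \tag{4}$$
The covariance of the two increments is $-\iint_{I\times J}r''(t-s)\,ds\,dt$, and each has variance $-\iint_{I\times I}r''(t-s)\,ds\,dt$. Since $r''=g-1$,
$$\operatorname{Var}Q=2\iint_{I\times J}g(t-s)\,ds\,dt-2\iint_{I\times I}g(t-s)\,ds\,dt. \tag{5}$$

### Step 3. Proof of (a)

Let $U$ and $D$ be the numbers of cells crossed upward and downward. The two kinds alternate, so $|U-D|\le1$ and
$$N_n^2=(U-D)^2+4UD\le1+4UD. \tag{6}$$
Here $UD$ is the number of pairs $I<J$ crossed in opposite directions.

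For such a pair, the signs of $(y_1,y_2,y_3,y_4)$ are $(-,+,+,-)$ or $(+,-,-,+)$. Since $\alpha\ge1$, either pattern forces
$$|y_1|+|y_4|\le|R|.$$
So $(y_1,y_4)$, which is independent of $R$, lies in a square of area $2R^2$. By (3),
$$\mathbb P(I\text{ and }J\text{ are crossed in opposite directions})\le \frac{C\,\mathbb ER^2}{\ell}. \tag{7}$$

We have $\mathbb EQ=h^{-1}\iint_{I\times J}(\psi'(t)-\psi'(s))\,ds\,dt$. By the Cauchy–Schwarz inequality and (5),
$$\mathbb EQ^2\le\iint_{I\times J}\big[\,2g(t-s)+(\psi'(t)-\psi'(s))^2\,\big]\,ds\,dt.$$
Insert this in (4) and (7), use $t-s\le\ell\le1$ on $I\times J$, and sum over all pairs $I<J$. By (6),
$$\mathbb EN_n^2\le C+C\iint_{0<s<t<T}\frac{g(t-s)+(\psi'(t)-\psi'(s))^2}{t-s}\,ds\,dt.$$
The right side does not depend on $n$, and it is finite under (G) and (H). Step 1 and Fatou's lemma give $\mathbb EN^2<\infty$. ∎

### Step 4. Proof of (b)

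We first show that, for every pair $I<J$,
$$\mathbb P(I\text{ and }J\text{ are both crossed})\ge\frac{c\operatorname{Var}R}{\ell}. \tag{8}$$

Put $\sigma^2=\operatorname{Var}R$. We may assume $\sigma>0$. By (4) and (5), $\sigma^2\le4h^2\le\ell^2$. Each of $R+S$ and $R-S$ is Gaussian with variance at least $\sigma^2$, so each lies in $[-\sigma/4,\sigma/4]$ with probability at most $1/4$. Hence the event
$$A=\{|R+S|>\sigma/4,\ |R-S|>\sigma/4\}$$
has probability at least $1/2$.

By (2) and the definitions of $R$ and $S$,
$$|2y_2-(R+S)|\le3(|y_1|+|y_4|),\qquad |2y_3-(R-S)|\le3(|y_1|+|y_4|).$$
So if $A$ occurs and $|y_1|+|y_4|\le\sigma/12$, then $y_2$ has the sign of $R+S$ and $y_3$ has the sign of $R-S$. On $A$, both cells are therefore crossed whenever
$$|y_1|+|y_4|\le\sigma/12,\qquad y_1(R+S)<0,\qquad y_4(R-S)<0.$$
Given $(R,S)$, these conditions say that $(y_1,y_4)$ lies in a triangle of area $\sigma^2/288$. By independence and (3), this has conditional probability at least $c\sigma^2/\ell$. This proves (8).

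Now let $F_n(s,t)=h^{-2}\,\mathbb P(I\text{ and }J\text{ are both crossed})$ for $(s,t)$ in the interior of $I\times J$ with $I<J$, and let $F_n=0$ elsewhere. Then
$$\iint F_n\,ds\,dt=\mathbb E\binom{N_n}{2}\le\mathbb EN^2.$$
Fix $s<t$ in $[0,T]\setminus T\mathbb Q$, and let $I$ and $J$ be the cells containing them. As $n\to\infty$, we have $\ell\to t-s$. Also $h^{-2}\operatorname{Var}Q\to2g(t-s)$ by (5), because $g$ is continuous and $g(0)=0$. Thus (8) and (4) give
$$\liminf_{n\to\infty}F_n(s,t)\ge c\,\frac{g(t-s)}{t-s}-C.$$
By Fatou's lemma,
$$c\int_0^T(T-u)\,\frac{g(u)}{u}\,du\le\mathbb EN^2+C.$$
Hence $\mathbb EN^2<\infty$ implies (G). ∎
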